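\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\medskip \noindent {\sl Proof}. ~ }
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\tr}{\mathrm{tr}\,}
\def\Bu{{\mathbf u}}
\def\Bv{{\mathbf v}}
\def\Bx{{\mathbf x}}
\def\By{{\mathbf y}}
\def\Bp{{\mathbf p}}
\def\Be{{\mathbf e}}
\def\Bl{{\mathbf l}}
\def\BI{{\mathbf I}}
\def\BA{{\mathbf A}}
\def\BB{{\mathbf B}}
\def\BD{{\mathbf D}}
\def\BF{{\mathbf F}}
\def\BL{{\mathbf L}}
\def\BM{{\mathbf M}}
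\def\BQ{{\mathbf Q}}
\def\BS{{\mathbf \Sigma}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{The Strong Eshelby Conjecture for Strains with a Double Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong Eshelby conjecture in three-dimensional isotropic elasticity
has remained open when the uniform strain in the inclusion has a double
eigenvalue. Let $b,b,c$ be the eigenvalues of the corresponding
eigenstress and let $\nu$ be the Poisson ratio of the matrix. We prove
the conjecture for all Lipschitz inclusions when
$2\nu\le c/b\le 3-4\nu$. For convex inclusions, and more generally for
inclusions star-shaped about their centroid, we prove it for every
loading except those with $b\ne0$ and $c/b>3-4\nu$. In that range we do
not settle the conjecture, but we show that its linearization is false:
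there are non-ellipsoidal deformations of a spheroid which keep the
strain uniform to first order.
\end{abstract}

%
\section{Introduction and statements of results}
%

An ellipsoidal inclusion in an infinite elastic matrix responds to a
uniform remote loading with a uniform interior strain. Eshelby found
this in \cite{esh57}, and suggested in \cite{esh61} that no other shape
behaves in this way. Two forms of his conjecture are usually
distinguished.

\medskip

\noindent {\bf Weak Eshelby conjecture}. An inclusion in which every
uniform loading produces a uniform strain is an ellipsoid.

\medskip

\noindent {\bf Strong Eshelby conjecture}. An inclusion in which some
nonzero uniform loading produces a uniform strain is an ellipsoid.

\medskip

The planar analogue of the strong conjecture is a theorem of Sendeckyj
\cite{sen70}. In three dimensions the weak conjecture was proved by
Kang and Milton \cite{KM} and by Liu \cite{Liu}. The strong conjecture
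fails for conductivity \cite{Liu} and for certain anisotropic elastic
media \cite{YHW1}. For isotropic media, Ammari, Capdeboscq, Kang, Lee,
Milton and Zribi \cite{ACKLMZ} proved it when the interior strain has
three equal or three distinct eigenvalues, and deduced that two
independent loadings suffice. The remaining case, that of a double
eigenvalue, was studied by Yuan, Huang and Wang \cite{YHW2}. They found
a necessary condition for convex inclusions, and proved the conjecture
under additional constraints: either uniformity holds in two different
media, or, for suitable materials, the strain coincides with that of an
enclosing ellipsoid. To our knowledge the conjecture itself has not been
proved for any strain with exactly two distinct eigenvalues, even for
convex inclusions. In this paper we prove it for a large part of these
strains.

To state the results we use the notation of \cite{ACKLMZ}. The inclusion
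$\Om$ is a bounded domain (a connected open set) in $\RR^3$ with a
Lipschitz boundary. It need not be simply connected. The matrix and the
inclusion have elasticity tensors
$$
\CC^0=\lambda\BI\otimes\BI+2\mu\II, \qquad
\CC^1=\tilde\lambda\BI\otimes\BI+2\tilde\mu\II,
$$
both positive definite on symmetric matrices, and $\CC^1-\CC^0$ is
assumed to be invertible there. The Poisson ratio of the matrix is
$$
\nu:=\frac{\lambda}{2(\lambda+\mu)}\in\Big(-1,\frac12\Big).
$$
Put $\CC_\Om=(1-1_\Om)\CC^0+1_\Om\CC^1$ and
$\Ecal(\Bu)=\frac12(\nabla\Bu+\nabla\Bu^T)$. The displacement caused by
a symmetric loading $\BA$ solves
\beq\label{main-eqn}
\left\{
\begin{array}{ll}
\nabla\cdot\CC_\Om\Ecal(\Bu)=0 \quad & \mbox{in } \RR^3,\\[3pt]
\Bu(\Bx)-\BA\Bx=O(|\Bx|^{-2}) \quad & \mbox{as } |\Bx|\to\infty.
\end{array}
\right.
\eeq
When $\Ecal(\Bu)$ equals a constant matrix $\BB$ in $\Om$, we call
\beq\label{Bstar}
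\BB^*:=(\CC^1-\CC^0)\BB
=(\tilde\lambda-\lambda)(\tr\BB)\BI+2(\tilde\mu-\mu)\BB
\eeq
the eigenstress. The eigenvalues of $\BB$ and of $\BB^*$ have the same
multiplicities.

Our first theorem places no further restriction on the inclusion.

\begin{thm}\label{thm1}
Let $\Om$ be a bounded Lipschitz domain in $\RR^3$, and suppose that the
strain of the solution to \eqref{main-eqn} is constant in $\Om$ for some
$\BA\ne0$. If the eigenvalues of $\BB^*$ are all distinct, or if they
are $b,b,c$ with $b\neq0$ and
\beq\label{range1}
2\nu\le \frac cb\le 3-4\nu ,
\eeq
then $\Om$ is an ellipsoid.
\end{thm}

The case of distinct eigenvalues and the case $c=b$ are those of
\cite{ACKLMZ}; the rest of the interval \eqref{range1} is new. Since $1$
is an interior point of this interval, the conjecture now holds on an
open cone of strains containing the nonzero hydrostatic ones.

We say that $\Om$ is star-shaped about its centroid if, with the
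centroid as the origin, $t\Om\subset\Om$ for $0<t\le1$. Every convex
domain has this property. For such inclusions the lower bound in
\eqref{range1} can be dropped.

\begin{thm}\label{thm2}
Let $\Om$ be a bounded Lipschitz domain in $\RR^3$ which is star-shaped
about its centroid, and suppose that the strain of the solution to
\eqref{main-eqn} is constant in $\Om$ for some $\BA\ne0$. Then $\Om$ is
an ellipsoid, unless the eigenvalues of $\BB^*$ are $b,b,c$ with
\beq\label{exc}
b\ne0 \quad\mbox{and}\quad \frac cb>3-4\nu .
\eeq
\end{thm}

In particular, for convex inclusions the strong conjecture holds
whenever $\BB^*$ is not definite. This covers all trace-free strains and
all uniaxial eigenstresses.

The constant $3-4\nu$ marks a real change in the problem. For a bounded
open set $D$, let $\Bv_D$ be the displacement produced by the
eigenstress $\BB^*$ in $D$:
\beq\label{eig}
\nabla\cdot\big(\CC^0\Ecal(\Bv_D)+1_D\BB^*\big)=0 \quad\mbox{in } \RR^3,
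\qquad \Bv_D(\Bx)\to0 \quad\mbox{as } |\Bx|\to\infty .
\eeq
In the situation of the two theorems, $\Bu-\BA\Bx=\Bv_\Om$.

\begin{thm}\label{thm3}
Suppose that $\BB^*={\rm diag}[b,b,c]$ satisfies \eqref{exc}, and let
$n\ge3$ be an integer. There is $a>0$ such that the domains
$$
\Om_\eps:=\Big\{|\Bx|<2+a:\ x_1^2+x_2^2+\frac{x_3^2}{a^2}
<1+\eps\,{\rm Re}\,(x_1+ix_2)^n\Big\}
$$
satisfy $\Ecal(\Bv_{\Om_\eps})=\Ecal(\Bv_{\Om_0})+O(\eps^2)$ as
$\eps\to0$, uniformly on compact subsets of the spheroid $\Om_0$.
\end{thm}

Here $\Ecal(\Bv_{\Om_0})$ is constant in $\Om_0$. Since $n\ge3$, the
family $\Om_\eps$ is not tangent to the set of ellipsoids. So
infinitesimal rigidity of ellipsoids, a question studied by Markenscoff
\cite{Mar}, fails for each single eigenstress in the range \eqref{exc}.
Theorem \ref{thm3} is not a counterexample to the conjecture, since
uniformity is only asserted to first order.

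We emphasize that the full conjecture is not proved here. Two cases are
left open: the range \eqref{exc}, and the range $b=0$ or $c/b<2\nu$ for
inclusions which are not star-shaped about their centroid.

The arguments of \cite{ACKLMZ,KM,Liu} show that the Newtonian potential
of $\Om$ is quadratic in $\Om$, and then appeal to the theorem of Dive
\cite{div31} and Nikliborc \cite{nik32}. For a double eigenvalue one is
led instead to an anisotropic potential, and we prove two converse
theorems for such potentials. The first, Proposition \ref{propA}, uses
the classical idea of enclosing $\Om$ in an ellipsoid and evaluating the
attraction of the remainder at a contact point (see \cite{div31,df86}).
Classically the ellipsoid is chosen to produce the same interior field
as $\Om$. We take the enclosing ellipsoid of least volume instead, and
John's theorem \cite{John} makes any matching of fields unnecessary.

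The second, Proposition \ref{propB}, concerns kernels with a nonnegative
Fourier transform. For such kernels, plane wave representations were
used by Mateu, Mora, Rondi, Scardia and Verdera \cite{MMRSV} and by
Carrillo and Shu \cite{CS} to show that energy minimizers are
ellipsoidal. Minimality involves an inequality for the potential outside
the inclusion, which is not available in Eshelby's problem. We use the
same representation, but replace that inequality by a sharp inequality
for the areas of the plane sections of $\Om$.

Section 2 expresses the displacement by volume potentials. Theorems
\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in sections 3, 4 and 5,
respectively. The inequality for sections, Lemma \ref{oned}, is proved
in the appendix.

%
\section{Volume potentials}
%

For a bounded open set $D$ let
$$
N_D(\Bx):=\frac1{4\pi}\int_D\frac{d\By}{|\Bx-\By|},\qquad
P_D(\Bx):=\frac1{8\pi}\int_D|\Bx-\By|\,d\By ,
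$$
so that $\Delta P_D=N_D$ and $\Delta N_D=-1_D$. For a symmetric matrix
$\BM$ write $\Delta_\BM:=\nabla\cdot\BM\nabla$. Put
$$
\beta:=\frac{\lambda+\mu}{\lambda+2\mu}\in(0,1), \qquad\mbox{so that}\qquad
\frac{1-\beta}{\beta}=\frac{\mu}{\lambda+\mu}=1-2\nu .
$$
The solution to \eqref{eig} is given by Kelvin's formula
\beq\label{kelvin}
\mu\Bv_D=\BB^*\nabla N_D-\beta\,\nabla\Delta_{\BB^*}P_D .
\eeq
Indeed, the field defined by \eqref{kelvin} satisfies
\beq\label{div}
\mu\nabla\cdot\Bv_D=(1-\beta)\Delta_{\BB^*}N_D ,
\eeq
and hence
$\mu\Delta\Bv_D+(\lambda+\mu)\nabla\nabla\cdot\Bv_D=-\BB^*\nabla1_D$. It
decays at infinity, and uniqueness follows from Liouville's theorem.

Suppose that the solution to \eqref{main-eqn} has constant strain in
$\Om$ and that $\BA\ne0$. Then $\Bv_\Om=\Bu-\BA\Bx$ is affine in $\Om$.
Moreover $\BB^*\ne0$, since otherwise $\Bv_\Om=0$ and $\BA=\BB=0$.
Choose the axes so that $\BB^*={\rm diag}[b_1,b_2,b_3]$. Taking the curl
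of \eqref{kelvin}, we find that
\beq\label{curl}
(b_i-b_j)\,\p_i\p_jN_\Om \quad\mbox{is constant in } \Om,
\qquad i,j=1,2,3 .
\eeq

When $\BB^*={\rm diag}[b,b,c]$, formula \eqref{kelvin} becomes
\beq\label{split}
\mu\Bv_D=(c-b)\,\p_3N_D\,\Be_3+\beta\,\nabla\vp_D ,
\eeq
where
\beq\label{phi}
\vp_D:=(1-2\nu)b\,N_D-(c-b)\,\p_3^2P_D .
\eeq
Since $\p_3^2|\Bx|=|\Bx|^{-1}-x_3^2|\Bx|^{-3}$, we have $\vp_D=G*1_D$
with
\beq\label{G}
G(\Bx)=\frac1{8\pi}\left[\frac{(3-4\nu)b-c}{|\Bx|}
+(c-b)\frac{x_3^2}{|\Bx|^3}\right].
\eeq
With the convention $\hat f(\xi)=\int f(\Bx)e^{-i\Bx\cdot\xi}d\Bx$, it
follows from \eqref{phi} that
\beq\label{g}
\hat G(\xi)=\frac{g(\xi/|\xi|)}{|\xi|^2},\qquad
g(\om)=(1-2\nu)b-(c-b)\,\om_3^2 .
\eeq

The following reduction is essentially contained in \cite{ACKLMZ,YHW2}.
Here and below, quadratic means polynomial of degree at most two.

\begin{lem}\label{reduce}
If $\BB^*={\rm diag}[b,b,c]$ and $\Bv_\Om$ is affine in $\Om$, then
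$(c-b)\p_3N_\Om$ is affine in $\Om$ and $\vp_\Om$ is quadratic in $\Om$.
\end{lem}

\pf By \eqref{curl}, $(c-b)\p_i\p_3N_\Om$ is constant in $\Om$ for
$i=1,2$. By \eqref{div}, so is
$\Delta_{\BB^*}N_\Om=-b+(c-b)\p_3^2N_\Om$. This proves the first
assertion, and the second follows from \eqref{split}. \qed

\medskip

We shall also use the Radon transform
$$
\Rcal f(\om,s):=\int_{\Bx\cdot\om=s}f, \qquad \om\in S^2,\ s\in\RR .
$$
The Fourier transform of $\Rcal f(\om,\cdot)$ is
$r\mapsto\hat f(r\om)$. Let $G$ be any even kernel which is smooth away
from the origin and homogeneous of degree $-1$, and write
$\hat G(\xi)=g(\xi/|\xi|)|\xi|^{-2}$. Then $g$ is even and smooth.
Fourier inversion and Plancherel's theorem in polar coordinates give
\begin{align}
G*f(\Bx)&=\frac1{8\pi^2}\int_{S^2}g(\om)\,\Rcal f(\om,\Bx\cdot\om)\,d\om,
\label{pw}\\
\int_{\RR^3}f\,(G*f)&=\frac1{8\pi^2}\int_{S^2}g(\om)
\int_\RR\Rcal f(\om,s)^2\,ds\,d\om, \label{planch}
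\end{align}
the first for $f\in C_c^\infty(\RR^3)$ and the second for all real,
bounded, compactly supported $f$.

%
\section{Proof of Theorem \ref{thm1}}
%

We recall John's theorem \cite{John} (see also \cite{Ball}). Let
$C\subset\RR^3$ be a compact set with nonempty interior. Among the
closed ellipsoids containing $C$ there is one of least volume. Take its
center as the origin and write it as $\{\Bx\cdot\BM\Bx\le1\}$, with
$\BM$ symmetric and positive definite. Then there are finitely many
points $\Bp_j\in C$ with $\Bp_j\cdot\BM\Bp_j=1$, and numbers $c_j>0$,
such that
\beq\label{john}
\sum_jc_j\Bp_j=0,\qquad \sum_jc_j\,\Bp_j(\BM\Bp_j)^T=\BI .
\eeq

Given an even continuous function $k$ on $S^2$ and a bounded open set
$D$, define
\beq\label{F}
\BF_D(\Bx):=\int_Dk\Big(\frac{\Bx-\By}{|\Bx-\By|}\Big)
\frac{\Bx-\By}{|\Bx-\By|^3}\,d\By .
\eeq
The kernel is locally integrable, so $\BF_D$ is continuous on $\RR^3$.

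\begin{prop}\label{propA}
Suppose that $k>0$ almost everywhere. If $\Om$ is a bounded Lipschitz
domain and $\BF_\Om$ is affine in $\Om$, then $\Om$ is an ellipsoid.
\end{prop}

\pf For a test function $\psi$, polar coordinates give
$$
-\int_{\RR^3}k\Big(\frac{\Bx}{|\Bx|}\Big)\frac{\Bx\cdot\nabla\psi}{|\Bx|^3}\,d\Bx
=\psi(0)\int_{S^2}k .
$$
Hence, for every $D$,
\beq\label{divF}
\nabla\cdot\BF_D=\Big(\int_{S^2}k\Big)1_D .
\eeq

Apply John's theorem to $\overline\Om$, and let
$E=\{\Bx\cdot\BM\Bx<1\}$, so that $\Om\subset E$. For $\Bx\in E$, let
$r(\om)$ be the distance from $\Bx$ to $\p E$ in the direction $\om$.
The numbers $r(\om)$ and $-r(-\om)$ are the two roots of
$(\Bx+r\om)\cdot\BM(\Bx+r\om)=1$. Since $k$ is even, we obtain
$$
\BF_E(\Bx)=-\int_{S^2}k(\om)\,r(\om)\,\om\,d\om
=\int_{S^2}k(\om)\frac{\om\cdot\BM\Bx}{\om\cdot\BM\om}\,\om\,d\om .
$$
Thus $\BF_E$ is linear in $E$. By the hypothesis and by continuity,
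$$
\BF_E(\Bx)-\BF_\Om(\Bx)=\BL\Bx+\Bl, \qquad \Bx\in\overline\Om,
$$
for a matrix $\BL$ and a vector $\Bl$, and $\tr\BL=0$ by \eqref{divF}.
It now follows from \eqref{john} that
$$
0=\tr\BL=\sum_jc_j\,\BM\Bp_j\cdot(\BL\Bp_j+\Bl)
=\sum_jc_j\int_{E\setminus\Om}k\Big(\frac{\Bp_j-\By}{|\Bp_j-\By|}\Big)
\frac{\BM\Bp_j\cdot(\Bp_j-\By)}{|\Bp_j-\By|^3}\,d\By .
$$
The vector $\BM\Bp_j$ is an outward normal to $\p E$ at $\Bp_j$, so each
integrand is positive almost everywhere in $E$. Therefore
$|E\setminus\Om|=0$. A Lipschitz domain is the interior of its closure,
and hence $\Om=E$. \qed

\medskip

For $k\equiv1$ we have $\BF_\Om=-4\pi\nabla N_\Om$, and Proposition
\ref{propA} is the theorem of Dive and Nikliborc.

\medskip

\noindent{\sl Proof of Theorem \ref{thm1}}. (i) Suppose that the
eigenvalues of $\BB^*$ are distinct. By \eqref{curl}, $\p_i\p_jN_\Om$ is
constant in $\Om$ for $i\ne j$, so all mixed third derivatives of
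$N_\Om$ vanish in $\Om$. Since $\Delta N_\Om=-1$ there, we also have
$\p_i^3N_\Om=-\sum_{j\ne i}\p_i\p_j^2N_\Om=0$. Thus $N_\Om$ is quadratic
in $\Om$, and Proposition \ref{propA} applies with $k\equiv1$.

(ii) Suppose that $\BB^*={\rm diag}[b,b,c]$ and that \eqref{range1}
holds. Replacing $\BA$ by $-\BA$ if necessary, we may assume $b>0$.
Differentiating \eqref{G}, we find
$$
-8\pi\nabla G(\Bx)+2(c-b)\frac{x_3}{|\Bx|^3}\,\Be_3
=k\Big(\frac{\Bx}{|\Bx|}\Big)\frac{\Bx}{|\Bx|^3},
$$
where
\begin{align*}
k(\om)&=(3-4\nu)b-c+3(c-b)\,\om_3^2\\
&=\big((3-4\nu)b-c\big)(1-\om_3^2)+2(c-2\nu b)\,\om_3^2 .
\end{align*}
For this $k$ the field \eqref{F} is
$$
\BF_\Om=-8\pi\big(\nabla\vp_\Om+(c-b)\,\p_3N_\Om\,\Be_3\big),
$$
which is affine in $\Om$ by Lemma \ref{reduce}. By \eqref{range1}, the
coefficients $(3-4\nu)b-c$ and $c-2\nu b$ are nonnegative. They do not
both vanish, since their sum is $3(1-2\nu)b>0$. So $k>0$ almost
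everywhere, and $\Om$ is an ellipsoid by Proposition \ref{propA}. \qed

%
\section{Proof of Theorem \ref{thm2}}
%

We need the following one-dimensional inequality, which is proved in the
appendix. Integrals without limits are taken over $\RR$.

\begin{lem}\label{oned}
Let $f\ge0$ be a bounded measurable function on $\RR$ with compact
support, such that $\int f>0$, $\int sf(s)\,ds=0$, and
\beq\label{star}
f(ts)\ge t^2f(s) \qquad\mbox{for all } s\in\RR,\ 0<t\le1 .
\eeq
Put
\beq\label{psi}
V:=\frac{\int s^2f(s)\,ds}{\int f(s)\,ds},\qquad
\psi(s):=2\int_0^1t^3f(s/t)\,dt ,
\eeq
and suppose that $\psi\in H^1(\RR)$. Then
\beq\label{ineq}
35\,V\int(\psi')^2\ \ge\ 4\int f^2 .
\eeq
If equality holds, then $f$ is almost everywhere a constant multiple of
$(5V-s^2)_+$.
\end{lem}

The lemma yields our second converse theorem.

\begin{prop}\label{propB}
Let $G$ be an even kernel on $\RR^3$, smooth away from the origin and
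homogeneous of degree $-1$, such that
$\hat G(\xi)=g(\xi/|\xi|)|\xi|^{-2}$ with $g>0$ almost everywhere. Let
$\Om$ be a bounded Lipschitz domain which is star-shaped about its
centroid. If $G*1_\Om$ is quadratic in $\Om$, then $\Om$ is an
ellipsoid.
\end{prop}

\pf Take the centroid as the origin and write
$$
\vp(\Bx):=G*1_\Om(\Bx)=c_0+\Bl\cdot\Bx-\tfrac12\,\Bx\cdot\BQ\Bx,
\qquad\Bx\in\Om,
$$
with $\BQ$ symmetric. Put
$$
\BS:=\frac1{|\Om|}\int_\Om\Bx\Bx^T\,d\Bx,\qquad \tau:=\tr(\BS\BQ),\qquad
f_\om(s):=\Rcal1_\Om(\om,s).
$$
Thus $f_\om(s)$ is the area of the section $\Om\cap\{\Bx\cdot\om=s\}$.
It has integral $|\Om|$ and first moment zero, and it satisfies
\eqref{star} because $t\Om\subset\Om$. The number $V$ associated with
$f_\om$ by \eqref{psi} is $\om\cdot\BS\om$. Let $\psi_\om$ be the
corresponding function $\psi$. We compute the average of each side of
\eqref{ineq} against $g$, and find that the two averages are equal.

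For the right-hand side we use the virial identity. Since $\nabla G$ is
odd and $\Bx\cdot\nabla G=-G$,
$$
\int_\Om\Bx\cdot\nabla\vp\,d\Bx
=\frac12\int_\Om\int_\Om(\Bx-\By)\cdot\nabla G(\Bx-\By)\,d\By\,d\Bx
=-\frac12\int_\Om\vp\,d\Bx .
$$
The first integral equals
$\int_\Om(\Bl\cdot\Bx-\Bx\cdot\BQ\Bx)\,d\Bx=-\tau|\Om|$. Hence, by
\eqref{planch},
\beq\label{id1}
\frac1{8\pi^2}\int_{S^2}g(\om)\int f_\om^2\,ds\,d\om=2\tau|\Om| .
\eeq

For the left-hand side, let $T$ be the Fourier multiplier with symbol
$g(\om)\,\om\cdot\BS\om$, where $\om=\xi/|\xi|$. It is bounded and
self-adjoint on $L^2(\RR^3)$, and it commutes with dilations. We have
$T1_\Om=-\Delta_{\BS}\vp=\tau$ in $\Om$, and therefore $T1_{t\Om}=\tau$
in $t\Om$ for every $t>0$. Since the sets $t\Om$ increase with $t$,
$$
\langle1_{t\Om},T1_{t'\Om}\rangle_{L^2}=\tau|\Om|\min(t,t')^3,
\qquad t,t'>0 .
$$
So the function $\rho:=\int_0^12t\,1_{t\Om}\,dt$ satisfies
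$$
\langle\rho,T\rho\rangle_{L^2}
=\tau|\Om|\int_0^1\int_0^14tt'\min(t,t')^3\,dt\,dt'
=\frac8{35}\,\tau|\Om| .
$$
On the other hand $\Rcal1_{t\Om}(\om,s)=t^2f_\om(s/t)$, so that
$\Rcal\rho(\om,\cdot)=\psi_\om$. By Plancherel's theorem,
$$
\langle\rho,T\rho\rangle_{L^2}=\frac1{(2\pi)^3}\int_{S^2}g(\om)\,
(\om\cdot\BS\om)\int_0^\infty r^2|\hat\psi_\om(r)|^2\,dr\,d\om .
$$
As this is finite and $g>0$ almost everywhere, $\psi_\om\in H^1(\RR)$
for almost every $\om$, and
\beq\label{id2}
\frac1{8\pi^2}\int_{S^2}g(\om)\,(\om\cdot\BS\om)\int(\psi_\om')^2\,ds\,d\om
=\frac8{35}\,\tau|\Om| .
\eeq

Combining \eqref{id1} and \eqref{id2}, we obtain
$$
\int_{S^2}g(\om)\left[35\,(\om\cdot\BS\om)\int(\psi_\om')^2\,ds
-4\int f_\om^2\,ds\right]d\om=0 .
$$
By Lemma \ref{oned} the bracket is nonnegative, so it vanishes for
almost every $\om$. For these $\om$ the equality case of the lemma gives
$$
f_\om(s)=\frac{3|\Om|}{4h(\om)^3}\big(h(\om)^2-s^2\big)_+ ,\qquad
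h(\om)^2:=5\,\om\cdot\BS\om .
$$
This is the Radon transform of $(|\Om|/|E|)1_E$, where $E$ is the
ellipsoid $\{\Bx\cdot(5\BS)^{-1}\Bx<1\}$. Hence $1_\Om$ and
$(|\Om|/|E|)1_E$ have the same Fourier transform and agree almost
everywhere. It follows that $\Om=E$. \qed

\medskip

\noindent{\sl Proof of Theorem \ref{thm2}}. In view of Theorem
\ref{thm1}, it remains to treat $\BB^*={\rm diag}[b,b,c]\neq0$ with
$b=0$ or $c/b<2\nu$. Replacing $\BA$ by $-\BA$ if necessary, we may
assume that $b\ge0$ and $c<2\nu b$. Since $\nu<1/2$, we then have
$c<2(1-\nu)b$. The symbol \eqref{g} can be written as
$$
g(\om)=(1-2\nu)b\,(1-\om_3^2)+\big(2(1-\nu)b-c\big)\,\om_3^2 ,
$$
so it is positive for $\om_3\ne0$. By Lemma \ref{reduce}, $G*1_\Om$ is
quadratic in $\Om$, and Proposition \ref{propB} shows that $\Om$ is an
ellipsoid. \qed

%
\section{Proof of Theorem \ref{thm3}}
%

Put
$$
\gamma:=\frac{(1-2\nu)b}{c-b},\qquad H(\Bx):={\rm Re}\,(x_1+ix_2)^n,\qquad
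\BD:={\rm diag}[1,1,a].
$$
Condition \eqref{exc} is equivalent to $0<\gamma<1/2$, and the symbol
\eqref{g} is $(c-b)(\gamma-\om_3^2)$.

In the variable $\By=\BD^{-1}\Bx$, the boundary of $\Om_\eps$ is a
radial graph $|\By|=1+\frac\eps2H(\By/|\By|)+O(\eps^2)$. Hence, for
$\phi$ smooth near $\p\Om_0$,
$$
\int_{\RR^3}(1_{\Om_\eps}-1_{\Om_0})\,\phi
=\eps\int_{\p\Om_0}\phi\,dm+O\big(\eps^2\|\phi\|_{C^1}\big),
$$
where $m$ is the image under $\BD$ of the measure
$\frac a2H(\By)\,d\sigma(\By)$ on $S^2$. By \eqref{split}, it suffices
to choose $a$ so that, in $\Om_0$, the Newtonian potential of $m$ is
independent of $x_3$ and $G*m$ vanishes.

Let $h(\om):=|\BD\om|$, and let $L_n$ be the Legendre polynomial of
degree $n$. Since $H$ is a spherical harmonic of degree $n$ and
$H(\BD\om)=H(\om)$, the Funk--Hecke formula gives
$$
\Rcal m(\om,s)=\pi a\,\frac{H(\om)}{h(\om)^{n+1}}\,
L_n\Big(\frac s{h(\om)}\Big),\qquad |s|<h(\om).
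$$
For $\Bx\in\Om_0$ we have $|\Bx\cdot\om|/h(\om)\le|\BD^{-1}\Bx|<1$. By
mollification, \eqref{pw} therefore holds at $\Bx$ with $f=m$.

Let $G_0$ be a kernel as in \eqref{pw} whose symbol $g_0$ depends only
on $\om_3$. Write
$\om=(\sqrt{1-t^2}\cos\theta,\sqrt{1-t^2}\sin\theta,t)$ and integrate
first in $\theta$. We have $H(\om)=(1-t^2)^{n/2}\cos n\theta$, while $h$
is independent of $\theta$. So only the top order term of $L_n$
contributes, and within it only the power $(x_1\om_1+x_2\om_2)^n$. We
obtain
\beq\label{var}
G_0*m(\Bx)=C_n\,a\,H(\Bx)\int_{-1}^1g_0(t)\,W_a(t)\,dt,\qquad\Bx\in\Om_0,
\eeq
where $C_n>0$ depends only on $n$ and
$$
W_a(t):=\frac{(1-t^2)^n}{(1-t^2+a^2t^2)^{n+1/2}} .
$$

Taking $g_0\equiv1$, we see that the Newtonian potential of $m$ is
independent of $x_3$ in $\Om_0$, for every $a$. Taking $G_0=G$, we see
that $G*m$ vanishes in $\Om_0$ if and only if
$$
\gamma=\gamma_n(a):=\frac{\int_{-1}^1t^2W_a(t)\,dt}{\int_{-1}^1W_a(t)\,dt}.
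$$
The function $\gamma_n$ is continuous on $(0,\infty)$. As $a$ decreases
to $0$, $W_a$ increases to $(1-t^2)^{-1/2}$, and so
$\gamma_n(a)\to1/2$. As $a\to\infty$, the substitution $t=z/a$ shows
that the numerator is $O(a^{-3})$ and the denominator is at least a
positive multiple of $a^{-1}$, so $\gamma_n(a)\to0$. Hence
$\gamma_n(a)=\gamma$ for some $a>0$, and the theorem follows. \qed

\appendix
\section{Proof of Lemma \ref{oned}}

The assertion is unchanged if $f$ is multiplied by a positive constant
or if the variable $s$ is rescaled. So we may assume that
\beq\label{norm}
\int f=\frac43,\qquad \int s^2f=\frac4{15},\qquad V=\frac15 .
\eeq
These are the values for $f_0(s):=(1-s^2)_+$, to which \eqref{psi}
associates $\psi_0(s):=\frac12(1-s^2)_+^2$.

For $s>0$ we have
\beq\label{psiint}
\psi(s)=2s^4\int_s^\infty\frac{f(z)}{z^5}\,dz ,
\eeq
and a similar formula holds for $s<0$. Hence
\beq\label{ode}
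2f=4\psi-s\psi' \quad\mbox{a.e.},\qquad
\int s^j\psi=\frac2{j+5}\int s^jf\quad(j=0,1,2).
\eeq
In particular $\int\psi=8/15$ and $\int s^2\psi=8/105$, and the
difference $\eta:=\psi-\psi_0$ is orthogonal on $\RR$ to all quadratic
polynomials. Squaring the first identity in \eqref{ode} and integrating
by parts, we get $4\int f^2=\int s^2(\psi')^2+20\int\psi^2$. Thus
\eqref{ineq} is the inequality $J(\psi)\ge0$, where
$$
J(\psi):=\int\big[(7-s^2)(\psi')^2-20\psi^2\big]\,ds .
$$

We expand $J$ about $\psi_0$. We have $\psi_0(\pm1)=\psi_0'(\pm1)=0$ and
$$
-\big((7-s^2)\psi_0'\big)'-20\psi_0=4(1-7s^2),\qquad |s|<1 .
$$
It follows that $J(\psi_0)=4\int(1-7s^2)\psi_0=0$ and that
$$
J(\psi)=8\int_{-1}^1(1-7s^2)\,\eta+J(\eta)
=8\int_{|s|>1}(7s^2-1)\,\psi+J(\eta).
$$
The last step uses the orthogonality of $\eta$ and the fact that
$\eta=\psi$ for $|s|>1$. Put
$$
M:=\int_{|s|>2}s^2\psi\ \le\ \frac8{105}.
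$$
Since $\psi\ge0$, and $7s^2-1\ge\frac{27}4s^2$ for $|s|\ge2$, we obtain
\beq\label{first}
J(\psi)\ge54M+J(\eta).
\eeq
We estimate $J(\eta)$ separately on $I:=[-2,2]$ and on its complement.

(i) Let $\Pi$ be the orthogonal projection of $L^2(I)$ onto the
quadratic polynomials. The Legendre polynomials $L_j(s/2)$ are
eigenfunctions of $-\frac d{ds}(4-s^2)\frac d{ds}$ with eigenvalues
$j(j+1)$. Therefore
$$
\int_I(4-s^2)(\eta')^2\ge
12\big(\|\eta\|_{L^2(I)}^2-\|\Pi\eta\|_{L^2(I)}^2\big).
$$
For $j\le2$ and $|s|\ge2$ we have $|L_j(s/2)|\le\frac38s^2$. So, by the
orthogonality of $\eta$ on $\RR$,
$$
\Big|\int_I\eta\,L_j(s/2)\,ds\Big|
=\Big|\int_{|s|>2}\psi\,L_j(s/2)\,ds\Big|\le\frac38M .
$$
Since $\int_IL_j(s/2)^2\,ds=4/(2j+1)$, this gives
$\|\Pi\eta\|_{L^2(I)}^2\le\frac94\big(\frac38M\big)^2\le\frac13M^2$.
Using $7-s^2\ge\frac74(4-s^2)$ and $7M\le1$, we conclude that
\beq\label{inner}
\int_I\big[(7-s^2)(\eta')^2-20\eta^2\big]
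\ge\|\eta\|_{L^2(I)}^2-21\|\Pi\eta\|_{L^2(I)}^2
\ge\|\eta\|_{L^2(I)}^2-M .
\eeq

(ii) Outside $I$ we have $\eta=\psi$, and here we use \eqref{star}. It
gives $f(s/t)\le t^{-2}f(s)$, so that $0\le\psi\le f$. Then
$|s\psi'|\le2f$ by \eqref{ode}. It also gives $f(z)\ge(z/s)^2f(s)$ for
$z$ between $0$ and $s$, so that $\frac4{15}\ge\frac15|s|^3f(s)$ by
\eqref{norm}. Hence
$$
f(s)\le\frac4{3|s|^3}\le\frac{s^2}{24},\qquad |s|\ge2 .
$$
It follows, first, that
$$
20\int_{|s|>2}\psi^2\le20\int_{|s|>2}f\psi\le M .
$$
Next, \eqref{psiint} and Fubini's theorem show that
$$
M=\frac27\int_{|s|>2}\Big(1-\frac{2^7}{|s|^7}\Big)s^2f(s)\,ds .
$$
Since $(1-7/s^2)_+\le1-2^7/|s|^7$ for $|s|\ge2$, we obtain
$$
\int_{|s|>2}(s^2-7)_+(\psi')^2
\le4\int_{|s|>2}\Big(1-\frac7{s^2}\Big)_+f^2
\le\frac16\cdot\frac72\,M\le M .
$$
Thus
\beq\label{outer}
\int_{|s|>2}\big[(7-s^2)(\eta')^2-20\eta^2\big]\ge-2M .
\eeq

Combining \eqref{first}, \eqref{inner} and \eqref{outer}, we arrive at
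$$
J(\psi)\ge51M+\|\eta\|_{L^2(I)}^2\ge0 .
$$
If $J(\psi)=0$, then $\psi=0$ outside $I$ and $\eta=0$ on $I$. So
$\psi=\psi_0$, and $f=f_0$ almost everywhere by \eqref{ode}. \qed

\end{document}
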